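\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\Fp}{\mathbf F_p}
\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\GG}{\mathbb G}\newcommand{\one}{\mathbf 1}\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\DM}{\mathrm{DM}}\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\MTM}{\mathrm{MTM}}\newcommand{\D}{\mathrm D}\newcommand{\Ex}{\mathrm{Exp}}
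\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\Tilt}{\mathrm{Tilt}}\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\B}{\mathbf B}
\newcommand{\cU}{\mathcal U}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}\newcommand{\cH}{\mathcal H}
\newcommand{\sW}{\mathsf W}\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}
\newcommand{\tT}{\widetilde{\mathsf T}}
\newcommand{\mo}{\langle -1\rangle}
\newcommand{\rexp}{\hat\rho\text{-}\mathrm{exp}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Maps}{Maps}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\Hom}}

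\begin{document}

\title{The Casselman--Shalika equivalence in stable motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the motivic Casselman--Shalika equivalence of Cass, van den Hove and Scholbach from Tate motives to all motives over any quasi-compact quasi-separated base, and we prove its abelian form without passing to reduced motives.
We then replace motivic cohomology by an arbitrary commutative motivic ring spectrum $E$.
The equivalence, formulated through tilting modules, holds whenever $\mo=1$ in $E$, for instance for $K$-theory and algebraic cobordism.
It fails in general: the condition is necessary if $2$ is invertible in $E$, and the equivalence holds in the stable motivic homotopy category of a field exactly when $-1$ is a square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

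The geometric Casselman--Shalika equivalence describes Whittaker sheaves on the affine Grassmannian $\Gr$ of a reductive group $G$ as representations of the dual group $\hat G$.
It goes back to \cite{FGV,NP}. It was proved for integral and modular \'etale coefficients in \cite{BGMRR}, and for Betti sheaves in \cite{Sa}.
Cass, van den Hove and Scholbach \cite{CHS2} lifted it to integral Tate motives, using the Kirillov model of \cite{GL} in place of an Artin--Schreier sheaf.

The Kirillov model makes sense for every motivic cohomology theory over every base. In this paper we ask for which of them the equivalence holds.
Throughout, $G$ is a pinned split reductive group over $\Z$ which is not a torus, as in \cite{CHS2}. We write $\sW(\lambda)$ and $\sS(\lambda)$ for the Weyl and Schur modules of $\hat G$ over $\Z$.

\subsection{The equivalence for all motives}

Let $S$ be a quasi-compact quasi-separated (qcqs) scheme, let $E$ be a commutative algebra in the stable motivic homotopy category $\SH(S)$, and let $\Mod_E$ be its category of modules.
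The construction of \cite{CHS2} gives a $\Mod_E$-linear category $\Ex_E(\Gr)$ of $\hat\rho$-twisted exponential sheaves.
For each dominant cocharacter $\lambda$ it has standard and costandard objects $\Delta_\lambda$, $\nabla_\lambda$, and stalk and costalk functors $\iota_\lambda^*,\iota_\lambda^!$ with values in $\Mod_E$.
For Spitzweck's motivic cohomology spectrum $E=\HZ$ \cite{Sp}, we have $\Mod_E=\DM(S)$ and $\Ex_E(\Gr)=\DM_{\rexp}(\Gr)$.

The main theorem \cite[Theorem~1.6]{CHS2} has two parts.
One describes the subcategory $\DTM_{\rexp}(\Gr)$ of Tate motives, for $S$ smooth over a field or a Dedekind ring and satisfying the Beilinson--Soul\'e vanishing conjecture.
Our first result removes these restrictions.

\begin{theorem}\label{A}
For every qcqs scheme $S$ and every commutative $\HZ$-algebra $E$ over $S$, there is a $\Mod_E$-linear equivalence
\[
\IndCoh\bigl(\B(\hat G\rtimes\Gm)\bigr)\otimes_{\IndCoh(\B\Gm)}\Mod_E\;\cong\;\IndCoh(\B\hat G)\otimes_\Z\Mod_E\xrightarrow{\ \cong\ }\Ex_E(\Gr)
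\]
which sends $\sW(\lambda)$ to $\Delta_\lambda$ and $\sS(\lambda)$ to $\nabla_\lambda$.
\end{theorem}

The other part of \cite[Theorem~1.6]{CHS2} says that convolution with $\Delta_0$ is an equivalence of abelian categories.
It is proved there only for reduced motives \cite{ES}, since the argument needs projective objects. We prove it for actual mixed Tate motives.

\begin{theorem}\label{B}
Let $S$ be connected, smooth and of finite type over a field or a Dedekind ring. Assume Beilinson--Soul\'e vanishing for $S$, so that the motivic t-structures exist. Then convolution with $\Delta_0$ is an equivalence
\[
\Phi^\heartsuit\colon\MTM_{L^+G}(\Gr)\xrightarrow{\ \cong\ }\MTM_{\rexp}(\Gr).
\]
\end{theorem}

\subsection{Arbitrary motivic cohomology theories}

Theories such as $K$-theory or algebraic cobordism are not $\Z$-linear, so the tensor product in Theorem~\ref{A} has no meaning for them.
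However, $\IndCoh(\B\hat G)$ is the category of modules over the additive category $\Tilt$ of tilting modules for $\hat G$ over $\Z$, whose Hom-groups are finite free.
This leads to the following formulation, in which $\iHom$ denotes the $\Mod_E$-valued Hom.

\begin{definition}\label{CS}
We say that $E$ has the \emph{Casselman--Shalika property} for $G$ if there is an additive functor $\sT\mapsto\tT$ from $\Tilt$ to the homotopy category of $\Ex_E(\Gr)$, with values in objects of bounded support, such that:
\begin{enumerate}
\item there are isomorphisms, natural in $\sT$,
\[
\iota_\lambda^!\tT\cong\Hom_{\hat G}(\sW(\lambda),\sT)\otimes E,\qquad
\iota_\lambda^*\tT\cong\Hom_{\hat G}(\sT,\sS(\lambda))^\vee\otimes E;
\]
\item the induced maps $\Hom_{\hat G}(\sT,\sT')\otimes E\to\iHom(\tT,\tT')$ are isomorphisms.
\end{enumerate}
\end{definition}

An equivalence as in Theorem~\ref{A} implies this property.
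Conversely, the property presents $\Ex_E(\Gr)$ as modules over a flat lift of $\Tilt$ to $E$ (Remark~\ref{modules}).
Let $\mo\in E^{0,0}(S)$ be Morel's class of the unit $-1$. The following is our main result.

\begin{theorem}\label{C}
Let $S$ be a qcqs scheme and $E$ a commutative algebra in $\SH(S)$.
\begin{enumerate}
\item If $\mo=1$ in $E^{0,0}(S)$, then $E$ has the Casselman--Shalika property for every $G$.
\item If $E$ has the Casselman--Shalika property for some $G$, then $E/2\cong E/(1+\mo)$ as $E$-modules.
\end{enumerate}
\end{theorem}

Part (1) applies to every orientable theory, such as $\mathrm{KGL}$ and $\mathrm{MGL}$, over every base. It also applies to every theory when $-1$ is a square on $S$.
Over $\overline\Q$ it gives an equivalence of the form of Theorem~\ref{A} for all $\Z$-linear theories (Corollary~\ref{Qbar}).
The two parts combine to an exact criterion in the following cases.

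\begin{corollary}\label{D}
Fix $G$.
\begin{enumerate}
\item If $2$ is invertible in $E^{0,0}(S)$, then $E$ has the Casselman--Shalika property if and only if $\mo=1$.
\item The sphere spectrum over a field $k$ has the Casselman--Shalika property if and only if $-1$ is a square in $k$.
\end{enumerate}
\end{corollary}

Thus the property fails for $\SH(\Q)$ and $\SH(\mathbf F_3)$, and holds for $\SH(\Q(i))$ and $\SH(\mathbf F_5)$.
For general $E$, a $2$-primary gap remains between the two parts of Theorem~\ref{C}, which we do not close.

\subsection{Methods and earlier work}

Theorems~\ref{A} and~\ref{B} are deduced from the stable equivalence of \cite{CHS2}, by base change and by cofree resolutions respectively.
The base change statement adapts the Whitney--Tate arguments of \cite{SW,RS,CHS2} to theories without an orientation.

For Theorem~\ref{C}(1) we lift tilting modules from $\HZ$ to a localization of the sphere spectrum over $\Spec\Z$.
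The lifting uses a Hurewicz argument in the spirit of Bondarko \cite{Bo} and Bachmann \cite{Ba}.
By a recent theorem of R\"ondigs \cite{Ro}, the result is a flat deformation of $\Tilt$ whose only parameter is $\mo$.
The idea that Whittaker sheaves with spectral coefficients give forms of the representation category over ring spectra is taken from Lurie \cite{Lu}, who considers the topological setting.

For Theorem~\ref{C}(2) we compute the extensions between two neighboring standard objects. They are governed by the $n$-th power map of $\Gm$, whose motivic degree differs from $n$.

\section{Exponential sheaves on affine flag varieties}\label{sec2}

In this section we define the categories $\Ex_E$ and show that they are compatible with change of $S$ and $E$.

\subsection{Preliminaries and recollections}\label{prelim}

A \emph{pair} $(S,E)$ consists of a qcqs scheme $S$ and a commutative algebra $E$ in $\SH(S)$.
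A morphism $f\colon(S',E')\to(S,E)$ is a map $S'\to S$ together with an algebra map from the pullback of $E$ to $E'$. The pair $(\Spec\Z,\one)$ is final.

For a separated scheme $X$ of finite type over $\Z$, let $\D_E(X)$ be the category of $E$-modules in $\SH(X\times S)$.
These categories form a homotopy invariant six functor formalism, in which $g^*,g_*,g_!,g^!$ preserve colimits; see \cite{CD} and \cite[Appendix~C]{Ho}.
A morphism of pairs induces functors $f^*$, which commute with $*$-pullback, $!$-pushforward and tensor products.
We write $\Gamma(X,-)\colon\D_E(X)\to\Mod_E$ for the $*$-pushforward.
An $E$-module is \emph{finite cellular} if it lies in the smallest stable subcategory containing all the twists $E(n)$.

We use the notation of \cite[\S4]{CHS2}. Thus $T\subset G$ is the maximal torus, $W_0\subset W$ are the finite and the Iwahori--Weyl group, and $\Fl_{\mathbf f}$ is the partial affine flag variety of a standard facet $\mathbf f$.
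Let $\cU$ be the pro-unipotent radical of the Iwahori group, and let $\chi\colon\cU\to\Ga$ be the sum of the simple root coordinates modulo $t$. Put $\cU_0=\ker\chi$. The group $\Gm$ acts through $\hat\rho$.

For a locally closed finite union $X\subset\Fl_{\mathbf f}$ of $\cU$-orbits, define
\[
\Ex_E(X)=\D_E\bigl((\cU_0\rtimes\Gm)\backslash X\bigr)\big/\D_E\bigl((\cU\rtimes\Gm)\backslash X\bigr).
\]
Equivariant categories are limits over the bar construction. By homotopy invariance, both categories on the right are full subcategories of $\D_E(\Gm\backslash X)$, stable under colimits and under the action of $\Mod_E$.
The four functors of an equivariant map preserve them, by smooth base change.
Hence these functors descend to $\Ex_E$, together with their adjunctions and the localization sequences, and they still preserve colimits; compare \cite[\S2.4]{CHS2}.
We define $\Ex_E(\Fl_{\mathbf f})$ as the colimit of the presentable categories $\Ex_E(X)$ over closed $X$.

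In our statements the groups $\cU_0\subset\cU$ are understood to be conjugated by $\hat\rho(t^{-1})$, as in \cite[\S5.6]{CHS2}. In geometric arguments we remove this twist as follows.
By loc.~cit., each component of $\Fl_{\mathbf f}$ maps bijectively to a component of the flag variety of the adjoint group, by an ind-proper map which is an isomorphism on orbits.
By localization and proper base change, such a map induces an equivalence on $\Ex_E$.
For statements about one component, we may therefore assume that $G$ has connected center and simply connected derived group.
Then $\hat\rho$ lifts to some $\zeta\in X_*(T)$, and translation by $t^\zeta$ removes the twist.

\subsection{Exponential sheaves on orbits}

We recall the following from \cite[\S\S4.2, 4.5]{CHS2}. Each $\cU$-orbit $O$ is an affine space, and its orbit map has a section.
Call $O$ \emph{relevant} if $\chi$ is trivial on the stabilizer of its base point. Then $\chi$ induces a coordinate projection $\chi_O\colon O\to\A^1$, and we put $H_O=\chi_O^{-1}(0)$.
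If $O$ is not relevant, then already the orbit map $\cU_0\to O$ has a section.
In the full affine flag variety $\Fl$, the orbit $O_w$ is relevant if and only if $w$ is maximal in $W_0w$.

\begin{lemma}\label{orbit}
If $O$ is not relevant, then $\Ex_E(O)=0$.
If $O$ is relevant, the functor $\delta\colon\Mod_E\to\Ex_E(O)$ sending $M$ to the constant sheaf $M$ on $H_O$ is an equivalence. Its inverse is
\[
\phi(F)=\fib\bigl(\Gamma(O,F)\to\Gamma(\chi_O^{-1}(1),F)\bigr),
\]
which depends only on the non-equivariant object underlying $F$.
\end{lemma}

\begin{proof}
Let $p\colon O\to Y$ be $\chi_O$ in the relevant case, and the structure map otherwise.
It has a section $\sigma$ such that the action map $\cU_0\times Y\to O$ has a section.
So the object underlying a $\cU_0$-equivariant $F$ is isomorphic to $p^*\sigma^*F$, and the counit $p^*p_*F\to F$ is invertible by homotopy invariance.
Thus $p^*$ identifies $\D_E(\Gm\backslash Y)$ with $\D_E((\cU_0\rtimes\Gm)\backslash O)$.
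In the same way, the $\cU$-equivariant objects are those pulled back from $\B\Gm$. This settles the case where $O$ is not relevant.

In the relevant case, let $q\colon\Gm\backslash\A^1\to\B\Gm$ be the projection and $j$ the inclusion of the open point $\Gm\backslash\Gm$. Then $\Ex_E(O)\cong\ker q_*$.
Homotopy invariance gives $q_*j_!=0$, so $q_*\cong0^*$ and $\ker q_*=j_!\Mod_E$.
In the quotient category we have $0_*M\cong j_!M[1]$, so $\delta$ is an equivalence. Finally, $\phi$ kills constant objects and $\phi\delta\cong\mathrm{id}$.
\end{proof}

\subsection{Whitney--Tateness}

For a relevant orbit $\iota\colon O\to\Fl_{\mathbf f}$, put $\Delta_O=\iota_!\delta(E)$ and $\nabla_O=\iota_*\delta(E)$. We call $\phi\iota^*F$ and $\phi\iota^!F$ the stalk and the costalk of $F$ at $O$.
An object is \emph{finite} if it lies in the smallest stable subcategory containing all $\Delta_O(n)$.
By localization, this means that it has bounded support and finite cellular stalks.

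\begin{proposition}\label{WT}
Let $O$ be relevant, and form $\nabla_O$ for the pair $(\Spec\Z,\one)$. Then $\nabla_O$ is finite.
For every $f\colon(S,E)\to(\Spec\Z,\one)$ and $M\in\Mod_E$, the natural map $f^*\nabla_O\otimes M\to\iota_*\delta(M)$ is an isomorphism.
\end{proposition}

\begin{proof}
The second assertion says that $f^*\nabla_O\otimes M$ has zero costalks away from $O$.

Let $\pi\colon\Fl\to\Fl_{\mathbf f}$ be a projection. It is smooth and proper, so $\pi_*=\pi_!$ and $\pi^!$ commute with $f^*(-)\otimes M$, compatibly with the unit $\mathrm{id}\to\pi^!\pi_*$.
The functor $\pi_*$ preserves finite objects. Indeed, $\pi_*\Delta_O$ vanishes if $\pi(O)$ is not relevant, and otherwise $H_O\to H_{\pi(O)}$ is a relative affine space.
If $\pi$ is a $\PP^1$-bundle, then $\pi^!$ also preserves finite objects. It differs from $\pi^*$ by the Thom space of a line bundle, which is trivial on each orbit, so this follows from Lemma~\ref{orbit}.

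Every relevant orbit in $\Fl_{\mathbf f}$ is the isomorphic image of a relevant orbit in $\Fl$.
We may therefore assume $O=O_w\subset\Fl$, with $w=w_0v$ and $l(w)=l(w_0)+l(v)$. We argue by induction on $l(v)$.
If $l(v)=0$, the boundary of $O_w$ contains no relevant orbit. Then $\iota_!=\iota_*$ for every pair, and both assertions are clear.

Otherwise, choose a simple reflection $s$ with $vs<v$. Then $O_{ws}$ is relevant; let $\iota'$ be its inclusion.
Let $\pi$ be the $\PP^1$-bundle attached to $s$. It maps $O_{ws}$ isomorphically onto an orbit, whose preimage is $Y=O_w\sqcup O_{ws}$.
By base change, $\pi^!\pi_*\iota'_*\delta(M)$ is the $*$-extension of $\pi^!\delta(M)$ from $Y$, and the unit map is invertible on costalks at $O_{ws}$.
For every pair we thus have a cofiber sequence
\[
\iota'_*\delta(M)\to\pi^!\pi_*\iota'_*\delta(M)\to\iota_*\delta(M)(1)[2].
\]
Both assertions now pass from $O_{ws}$ to $O_w$.
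\end{proof}

The relevant orbits $O_\lambda\subset\Gr$ are indexed by the dominant cocharacters $\lambda$.
After removing the twist, $O_\lambda=\cU t^{\lambda+\zeta}$ is dense in $\Gr^{\lambda+\zeta}$. So it has dimension $d_\lambda=\langle2\rho,\lambda+\hat\rho\rangle$, and $O_\mu\subset\overline{O}_\lambda$ implies $\mu\le\lambda$.
From now on we identify $\Mod_E$ with $\Ex_E(O_\lambda)$ by
\begin{equation}\label{norm}
M\mapsto\delta(M)(e_\lambda)[d_\lambda-1],
\end{equation}
for integers $e_\lambda$ which are fixed in \S\ref{recall}.
This defines the functors $\iota_\lambda^*,\iota_\lambda^!$ and the objects $\Delta_\lambda=\iota_{\lambda!}E$, $\nabla_\lambda=\iota_{\lambda*}E$.
For $E=\HZ$ these are the (co)standard objects of \cite[\S6]{CHS2}, twisted by $(e_\lambda)$.
Let $\iHom(F,-)$ be the right adjoint of $M\mapsto F\otimes M$, so that $\iHom(\Delta_\lambda,-)=\iota_\lambda^!$.

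\begin{corollary}\label{bc}
Let $F,F'\in\Ex_E(\Gr)$ be finite. Then $\iHom(F,-)$ is $\Mod_E$-linear and preserves colimits.
The modules $\iHom(F,F')$ and $\iota_\lambda^*F$ are finite cellular, and their formation commutes with all morphisms of pairs.
\end{corollary}

\begin{proof}
The claims about stalks are clear. By Proposition~\ref{WT}, the cone of $\Delta_\lambda\to\nabla_\lambda$ is finite with smaller support, so the finite objects are also generated by the $\nabla_\lambda(n)$.
Moreover, $\Ex_E(\Gr)$ is generated under colimits by the objects $\iota_{\lambda*}M=\nabla_\lambda\otimes M$.
Since $\iota_\mu^!$ preserves colimits, everything reduces to the fact that $\iota_\mu^!(\nabla_\lambda\otimes M)$ is $M$ for $\mu=\lambda$ and zero otherwise.
\end{proof}

\section{The motivic Casselman--Shalika equivalence}

In this section we prove Theorems~\ref{A} and~\ref{B}.

\subsection{Recollections on Tate motives}\label{recall}

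Put $\cR=\IndCoh(\B\hat G)$. This is the ind-completion of the bounded derived category of finitely generated $\hat G$-modules over $\Z$.
It is generated by the $\sW(\lambda)$, and also by the $\sS(\lambda)$. The complex $\RHom(\sW(\mu),\sS(\lambda))$ is $\Z$ for $\mu=\lambda$ and zero otherwise \cite[Appendix~B]{Ja}.

Let $S$ be as in Theorem~\ref{B}. We use the following two results.
\begin{itemize}
\item \cite[Theorem~1.3]{CHS1}: The category $\MTM_{L^+G}(\Gr)$ is $\MTM(S)$-linearly equivalent to the category of comodules in $\MTM(S)$ over the graded Hopf algebra $\cO(\hat G)$. In particular, it receives a functor from $\hat G\rtimes\Gm$-modules.
\item \cite[Theorem~1.6 and its proof in \S6.3]{CHS2}: Convolution with $\Delta_0$ is a t-exact $\DTM(S)$-linear functor $\Phi$. Its restriction to $\hat G\rtimes\Gm$-modules extends $\DTM(S)$-linearly to an equivalence
\[
\IndCoh(\B(\hat G\rtimes\Gm))\otimes_{\IndCoh(\B\Gm)}\DTM(S)\cong\DTM_{\rexp}(\Gr),
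\]
which matches Weyl and Schur modules with Tate twists of the standard and costandard objects.
\end{itemize}

It is convenient to remove the grading. The action of $\Gm$ on $\hat G$ factors through the adjoint torus.
So there is a function $\gamma\colon X_*(T)\to\Z$ with $\gamma(0)=0$, such that matrix coefficients between the weights $\nu$ and $\nu'$ have degree $\gamma(\nu)-\gamma(\nu')$.
Twisting the weight $\nu$ summand by $\gamma(\nu)$ identifies comodules over the ungraded coalgebra $\cO(\hat G)$ with comodules over the graded one. This works in graded abelian groups and in $\MTM(S)$.
It gives the first equivalence in Theorem~\ref{A}, and it rewrites the equivalence above as
\begin{equation}\label{tate}
\cR\otimes_\Z\DTM(S)\cong\DTM_{\rexp}(\Gr).
\end{equation}

For $S=\Spec\Z$, the endomorphism spectrum of the unit of $\DM(S)$ is $\Z$. So \eqref{tate} restricts to a fully faithful $\Z$-linear functor
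\[
\Theta\colon\cR\to\Ex_{\HZ}(\Gr).
\]
We choose the integers $e_\lambda$ in \eqref{norm} such that $\Theta\sW(\lambda)\cong\Delta_\lambda$. Then also $\Theta\sS(\lambda)\cong\nabla_\lambda$.
By adjunction, for compact $V\in\cR$ and $M\in\DTM(S)$ we have
\begin{equation}\label{stalks}
\iota_\lambda^!(V\boxtimes M)=\RHom(\sW(\lambda),V)\otimes M,\qquad\iota_\lambda^*(V\boxtimes M)=\RHom(V,\sS(\lambda))^\vee\otimes M.
\end{equation}

\subsection{Arbitrary motives}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $f\colon(S,E)\to(\Spec\Z,\HZ)$ be the given morphism. Extend $f^*\Theta$ to a $\Mod_E$-linear functor $\Theta_E\colon\cR\otimes_\Z\Mod_E\to\Ex_E(\Gr)$.
It sends $\sW(\mu)\boxtimes M$ to $\iota_{\mu!}M$. By Proposition~\ref{WT}, it sends $\sS(\lambda)\boxtimes N$ to $\iota_{\lambda*}N$.

On both sides, the mapping spectrum from the first object to the second is $\Maps(M,N)$ if $\mu=\lambda$, and zero otherwise.
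The functor $\Theta_E$ induces an isomorphism between these spectra, because $\Theta$ sends a generator of $\Hom(\sW(\lambda),\sS(\lambda))$ to a map which is invertible on $O_\lambda$.

For compact $M$, the objects of the first kind are compact generators of both categories, by Corollary~\ref{bc}. The objects of the second kind generate both categories under colimits. Hence $\Theta_E$ is an equivalence.
\end{proof}

\subsection{Mixed Tate motives}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $\cO=\cO(\hat G)$, and let $\mathcal S$ be the category of $\cO$-comodules in $\MTM(S)$, with forgetful functor $X\mapsto|X|$. Put $\mathcal C=\cR\otimes_\Z\DTM(S)$.
By \S\ref{recall}, we may view $\Phi^\heartsuit$ as an exact colimit-preserving functor $\mathcal S\to\mathcal C^\heartsuit$.
The t-structure on $\mathcal C$ is glued from the orbits: $F$ lies in degrees $\le0$ (resp.\ $\ge0$) if and only if all $\iota_\lambda^*F$ (resp.\ $\iota_\lambda^!F$) do.

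\emph{Step 1.} Let $V$ be a $\hat G$-module which is finite free over $\Z$, and let $M\in\MTM(S)$.
The perfect complexes $\RHom(\sW(\lambda),V)$ and $\RHom(V,\sS(\lambda))$ have no negative cohomology modulo any prime. So they are represented by bounded complexes of finite free groups in degrees $\ge0$.
By \eqref{stalks}, $V\boxtimes M$ lies in $\mathcal C^\heartsuit$. The linearity and t-exactness of $\Phi$ then give a natural isomorphism
\[
\Phi^\heartsuit(V\otimes M)\cong V\boxtimes M.
\]
It extends to $V=\cO$, viewed in $\cR$ as the colimit of its finitely generated submodules.

\emph{Step 2.} The forgetful functor of $\cR$ induces a functor $\omega\colon\mathcal C\to\DTM(S)$, with right adjoint $M\mapsto\cO\boxtimes M$.
We claim that $\omega$ is t-exact, and faithful on the heart. It is right t-exact, since it sends $\sW(\lambda)\boxtimes M$ to a finite sum of copies of $M$.

Enumerate the dominant cocharacters $\lambda_1,\lambda_2,\dots$ compatibly with the dominance order.
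By localization, any $F\in\mathcal C^{\ge0}$ has an exhaustive increasing filtration with graded pieces $\sS(\lambda_m)\boxtimes\iota_{\lambda_m}^!F$. Their images under $\omega$ lie in degrees $\ge0$, hence so does $\omega F$.
If $F$ is a nonzero object of the heart, there is a first $m$ with $H^0\iota_{\lambda_m}^!F\ne0$. Then $\sS(\lambda_m)\otimes H^0\iota_{\lambda_m}^!F$ injects into $H^0\omega F$. This proves the claim.

\emph{Step 3.} By Step 2, each $F\in\mathcal C^\heartsuit$ embeds into $\cO\boxtimes\omega F$. So it is the kernel of a map $\cO\boxtimes M\to\cO\boxtimes N$ with $M,N\in\MTM(S)$.
Likewise, each object of $\mathcal S$ is the kernel of a map $\cO\otimes M\to\cO\otimes N$.
By Step 1 and exactness, it remains to show that
\[
\Hom(|X|,N)=\Hom_{\mathcal S}(X,\cO\otimes N)\to\Hom_{\mathcal C}(\Phi^\heartsuit X,\cO\boxtimes N)=\Hom(\omega\Phi^\heartsuit X,N)
\]
is bijective. This map is composition with
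\[
\theta_X\colon\omega\Phi^\heartsuit X\to\omega\Phi^\heartsuit(\cO\otimes|X|)=\cO\otimes|X|\to|X|,
\]
which is induced by the coaction and the counit.
For $X=V\otimes M$ as in Step 1, the counit axiom shows that $\theta_X$ is the identity. Hence $\theta_X$ is invertible for $X=\cO\otimes M$.
Its source and target are exact in $X$, so it is always invertible.
\end{proof}

\section{Tilting objects over the motivic sphere}

We now prove Theorem~\ref{C}(1), by lifting tilting modules to a localization of the sphere spectrum over $\Spec\Z$.

\subsection{The sphere spectrum over the integers}

\begin{theorem}[{R\"ondigs \cite[Theorem~5.2]{Ro}}]\label{Ro}
The endomorphism ring of $\one$ in $\SH(\Spec\Z)$ is the Grothendieck--Witt ring $\GW(\Z)=\Z[\mo]/(\mo^2-1)$.
\end{theorem}

We also need the vanishing of the negative Milnor--Witt stems. We claim no novelty for it, but include a proof.
Put $\GG=\one(1)[1]$ and $\pi_m(F)_n(X)=\Hom(\Sigma^\infty X_+[m],F\otimes\GG^n)$. For pro-smooth $X$ this is defined by continuity.
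Let $\SH_{\ge0}$ be the subcategory generated under colimits and extensions by the objects $\Sigma^\infty X_+\otimes\GG^n$, for $X$ smooth and $n\in\Z$.

Over a field $k$ we use the following theorems of Morel \cite{Mo1,Mo2}.
The category $\SH(k)_{\ge0}$ consists of the spectra whose negative Nisnevich homotopy sheaves vanish.
Homotopy sheaves are $\A^1$-invariant, and their sections are detected at generic points.
Finally, $\pi_0(\one)_*(k)=K^{\mathrm{MW}}_*(k)$, which is generated by $\eta$ and the classes $[u]$ of units.

\begin{lemma}\label{conn}
We have $\pi_m(\one)_n(\Spec\Z)=0$ for all $m<0$ and $n\in\Z$.
\end{lemma}

\begin{proof}
Fix a prime $p$. Over a base which is flat over $\Z$, let $i$ and $j$ be the inclusions of the loci $p=0$ and $p\ne0$. Put
\[
F=j_*\one,\qquad Q=\cofib\bigl((1,[p])\colon\one\oplus\GG^{-1}\to F\bigr).
\]
These objects commute with pro-smooth base change.
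We first work over the henselization $\mathfrak o$ of $\Z[x]_{(p)}$, whose residue field $\kappa=\Fp(x)$ is infinite.

\emph{Step 1: the negative homotopy sheaves of $F$ vanish.}
Let $X$ be smooth over $\mathfrak o$, and let $s\in\pi_m(F)_n(X)=\pi_m(\one)_n(X[1/p])$ with $m<0$.
Then $s$ vanishes outside a nowhere dense closed subset of $X[1/p]$. Its closure $Z$ is nowhere dense in the special fiber, and $s$ comes from $X/(X\setminus Z)$.

By the presentation lemma of Schmidt--Strunk \cite[Theorem~2]{SS}, Nisnevich-locally around each point of $Z$ there is an \'etale map $X\to\A^1_V$ with $V$ smooth. It identifies $Z$ with a closed subscheme which is finite over $V$ and has preimage $Z$.
So, locally, the map $X_+\to X/(X\setminus Z)\cong\PP^1_V/(\PP^1_V\setminus Z)$ factors through $(\A^1_V)_+$.
It is null, since $\A^1_V\to\PP^1_V$ is $\A^1$-homotopic to the constant map at $\infty$. Thus $s$ vanishes locally.

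\emph{Step 2: the homotopy sheaves of $i^*Q$ vanish in degrees $\le0$.}
Write $F=\colim_n\GG^{-n}\otimes\Sigma^\infty F_n$, where $F_n$ is the sheaf of spectra underlying $F\otimes\GG^n$.
The $F_n$ are connective by Step 1. Hence $F$, $Q$ and $i^*Q$ lie in $\SH_{\ge0}$.
Let $M=\tau_{\le0}i^*Q$. The map $i^*F\to M$ is surjective on $\pi_0$-sheaves, so it suffices to show that its adjoint $F\to i_*M$ is zero.
The sheaves of spectra underlying $i_*M$ are coconnective. By the colimit formula, it is enough to show that each $s\in\pi_0(F)_n(X)$ has zero image in $\pi_0(M)_n(X_\kappa)$.

This can be checked at the generic points of $X_\kappa$. So we may replace $X$ by the spectrum of a discrete valuation ring $R$ with uniformizer $p$.
The Milnor--Witt relations allow us to write $s\in K^{\mathrm{MW}}_n(R[1/p])$ as $s'+s''[p]$, where $s'$ and $s''$ are polynomials in $\eta$ and classes of units of $R$.
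Then $s$ comes from $\one\oplus\GG^{-1}$, so it dies in $Q$.

\emph{Step 3.} We now work over $A_p=\Z[1/\ell:\ell<p]$.
Sections of a homotopy sheaf over $\Fp$ inject into its sections over $\kappa$. So Step 2 gives $\pi_m(i^*Q)_*(\Fp)=0$ for $m\le0$.
The object $C=\cofib(\one\to F)$ equals $i_*i^*C$, and $i^*C$ is an extension of $i^*Q$ by $\GG^{-1}$.
Hence $\pi_m(C)_*(A_p)$ vanishes for $m<0$, and for $m=0$ it is generated by $K^{\mathrm{MW}}_{*-1}(\Fp)\cdot[p]$.
These generators lift to $F$, since $A_p^\times\to\Fp^\times$ is surjective.

It follows that $\pi_m(\one)_*(A_p)\to\pi_m(\one)_*(A_p[1/p])$ is injective for $m<0$.
Inverting the primes one by one, we find that $\pi_m(\one)_*(\Z)$ injects into $\pi_m(\one)_*(\Q)=0$.
\end{proof}

\subsection{A Hurewicz lemma}

Let $\Sigma\subset\GW(\Z)$ be the set of elements of rank one. Over $\Spec\Z$, put $\one'=\one[\Sigma^{-1}]$.
By Theorem~\ref{Ro}, its endomorphism ring is $R'=\Sigma^{-1}\GW(\Z)$.
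The rank gives a surjection $R'\to\Z$ with kernel $(\mo-1)$, and every element of rank one is a unit.
Any $E$ with $\mo=1$ is a $\one'$-algebra. This applies in particular to $\HZ$.

\begin{lemma}\label{hur}
Let $M$ be a finite cellular $\one'$-module. Suppose that $\HZ\otimes M\cong C\otimes\HZ$ for a perfect complex $C$ of abelian groups.
\begin{enumerate}
\item If $H^i(C)=0$ for $i>0$, then $\Hom(\one',M)\to H^0(C)$ is surjective.
\item If $C\cong\Z^m$, then $M\cong(\one')^{\oplus m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH$ be the additive category of finite sums of the objects $\one'\otimes\GG^n$.
Let $r$ be the composite of $\HZ\otimes-$ with the reduction functor of \cite{ES}, which maps $\DTM(\Spec\Z)$ to the derived category of graded abelian groups.
We reindex the target so that $r(\one'\otimes\GG^n)$ is $\Z$, in graded degree $n$ and homological degree $0$.

On $\cH$, the functor $r$ is full, and its essential image consists of the finite free graded groups. It also reflects isomorphisms.
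By fullness it suffices to check this for a square matrix $u$ with $r(u)=1$. Its diagonal entries have rank one and so are units. Gaussian elimination preserves the condition $r(u)=1$, so $u$ is invertible.

By Lemma~\ref{conn}, $\Hom(\cH,\cH[i])=0$ for $i>0$. We may therefore reorder the cells of $M$ by dimension.
This gives a finite increasing filtration with graded pieces $C_b[b],C_{b+1}[b+1],\dots$, where $C_i\in\cH$.
If $d\colon C_{b+1}\to C_b$ is the attaching map, then $H_b(rM)=\operatorname{coker}r(d)$.

Suppose this group vanishes. Choose $C'\in\cH$ and $d'\colon C_{b+1}\to C'$ such that $r(d,d')$ is an isomorphism. Then $(d,d')$ is an isomorphism.
So the first two graded pieces can be replaced by $C'[b+1]$, which raises $b$ by one.
In particular, $r$ is conservative on finite cellular modules.

In case (1) we have $rM\cong C$, so we may take $b=0$. Then $H^0(C)$ is a quotient of $rC_0$, and fullness gives the claim.
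In case (2), use (1) to lift a basis to a map $(\one')^{\oplus m}\to M$. It is an isomorphism by conservativity.
\end{proof}

\subsection{Lifting tilting modules}

A tilting module is a finite free $\hat G$-module over $\Z$ which has both a Weyl filtration and a good filtration.
For each dominant $\lambda$ we fix a tilting module $\sT(\lambda)$ whose weights are $\le\lambda$, with $\lambda$ of multiplicity one \cite[Appendix~E]{Ja}.
Higher $\Ext$-groups vanish from a module with a Weyl filtration to a module with a good filtration.
Also, $\Ext^{>0}(\sW(\mu),\sW(\nu))=0$ unless $\nu>\mu$.

\begin{proposition}\label{lift}
For each $\sT\in\Tilt$ there is a finite object $\tT\in\Ex_{\one'}(\Gr)$ with an isomorphism $\HZ\otimes\tT\cong\Theta\sT$.
For any such choices, the $\one'$-modules $\iota_\lambda^!\tT$, $\iota_\lambda^*\tT$ and $\iHom(\tT,\tT')$ are finite free.
\end{proposition}

\begin{proof}
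Choose a filtration $0=\sT_0\subset\dots\subset\sT_m=\sT$ with $\sT_i/\sT_{i-1}=\sW(\lambda_i)$, ordered so that $\lambda_j>\lambda_i$ implies $j<i$.
Then $\Ext^{>0}(\sW(\lambda_i),-)$ vanishes on $\sT$ and on $\sT/\sT_{i-1}$. Hence
\begin{equation}\label{ext2}
\Ext^a(\sW(\lambda_i),\sT_{i-1})=0\qquad\text{for }a\ge2.
\end{equation}
Suppose that a finite lift $\tT_{i-1}$ of $\Theta\sT_{i-1}$ has been constructed.
By Corollary~\ref{bc}, the module $M=\iHom(\Delta_{\lambda_i},\tT_{i-1})[1]$ is finite cellular, and
\[
\HZ\otimes M\cong\RHom(\sW(\lambda_i),\sT_{i-1})[1]\otimes\HZ.
\]
By \eqref{ext2} and Lemma~\ref{hur}(1), the extension class of $\sT_i$ lifts to a map $\Delta_{\lambda_i}\to\tT_{i-1}[1]$. Its fiber $\tT_i$ is a finite lift of $\Theta\sT_i$. This constructs $\tT$.

The three modules in the statement are finite cellular. By Corollary~\ref{bc} and \eqref{stalks}, their base changes to $\HZ$ are the free modules on
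\begin{equation}\label{three}
\Hom(\sW(\lambda),\sT),\qquad\Hom(\sT,\sS(\lambda))^\vee,\qquad\Hom(\sT,\sT').
\end{equation}
Now apply Lemma~\ref{hur}(2).
\end{proof}

Thus the objects $\tT$ form a flat deformation of $\Tilt$ over $R'$.

\begin{proof}[Proof of Theorem~\ref{C}(1)]
We have a morphism $f\colon(S,E)\to(\Spec\Z,\one')$, and $R'\to E^{0,0}(S)$ factors through the rank.
For a finite free $\one'$-module $M$, put $\overline M=\Hom(\one',M)\otimes_{R'}\Z$. Then $f^*M\cong\overline M\otimes E$, naturally in $M$ on homotopy categories.
For the three modules of Proposition~\ref{lift}, the groups $\overline M$ are those in \eqref{three}, compatibly with composition.

In particular, each map $g\colon\sT\to\sT'$ lifts to a map $\tilde g\colon\tT\to\tT'$. Two lifts differ by a multiple of $\mo-1$, so $f^*\tilde g$ depends only on $g$.
Hence $\sT\mapsto f^*\tT$ is an additive functor to the homotopy category of $\Ex_E(\Gr)$.
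By Corollary~\ref{bc}, stalks, costalks and $\iHom$ of finite objects commute with $f^*$. This gives both conditions of Definition~\ref{CS}.
\end{proof}

\begin{remark}\label{modules}
Suppose that $E$ has the Casselman--Shalika property. Let $\Pi$ be a finite set of dominant cocharacters which is closed downwards, and put $\sT=\bigoplus_{\lambda\in\Pi}\sT(\lambda)$.
By Definition~\ref{CS}(1), $\tT$ is finite, and over $\Mod_E$ it generates the category of objects supported on $\Pi$.
By Corollary~\ref{bc} and the Barr--Beck theorem, that category consists of the right modules over the algebra $\iHom(\tT,\tT)$ in $\Mod_E$.
The homotopy ring underlying this algebra is $\End_{\hat G}(\sT)\otimes E$.
\end{remark}

\begin{corollary}\label{Qbar}
There is a presentable stable category $\cR_{\mathbb S}$ with $\cR_{\mathbb S}\otimes\Z\cong\cR$, such that $\Ex_E(\Gr)\cong\cR_{\mathbb S}\otimes\Mod_E$ for every pair $(S,E)$ with $S$ a $\overline\Q$-scheme.
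In particular, $\Ex_E(\Gr)\cong\cR\otimes_\Z\Mod_E$ whenever the symmetric monoidal category $\Mod_E$ is $\Z$-linear.
\end{corollary}

\begin{proof}
Let $\cR_{\mathbb S}$ be the localizing subcategory generated by the compact objects $\tT$ constructed above for the pair $(\Spec\overline\Q,\one)$.
The functor $c$ from spectra to $\SH(\overline\Q)$ is fully faithful \cite[Theorem~1]{Le}. Since $\iHom(\tT,\tT')$ is free, the counit $c\Maps(\tT,\tT')\to\iHom(\tT,\tT')$ is invertible.
By Corollary~\ref{bc}, the functor $\cR_{\mathbb S}\otimes\Mod_E\to\Ex_E(\Gr)$ is then fully faithful. Its image generates by Remark~\ref{modules}.
For $E=\HZ$ over $\overline\Q$, it identifies $\cR_{\mathbb S}\otimes\Z$ with the localizing subcategory generated by the images of the tilting modules. By Theorem~\ref{A}, this subcategory is $\cR$.
\end{proof}

\section{The quadratic obstruction}

In this section we show that the deformation above is nontrivial for every $G$.

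\subsection{Extensions between neighboring standard objects}

Put $n_\epsilon=\sum_{i=0}^{n-1}\mo^i\in\GW(\Z)$. This is the class of the $n$-th power map of $\Gm$.
Indeed, by Theorem~\ref{Ro} an endomorphism of $\one$ is determined by the degrees of its complex and real realizations. For the power map these are $n$, and $1$ or $0$ according as $n$ is odd or even.

\begin{proposition}\label{rankone}
Let $\alpha$ be a simple root, let $\lambda$ be dominant with $n=\langle\alpha,\lambda\rangle\ge2$, and put $\mu=\lambda-\alpha^\vee$. For every pair $(S,E)$,
\[
\iHom(\Delta_\mu,\Delta_\lambda)\cong\fib(n_\epsilon\colon E\to E).
\]
\end{proposition}

The transversal slice in the proof is the Kleinian singularity of \cite{MOV}. We need explicit coordinates on it over $\Z$.

\begin{proof}
Note that $\mu$ is dominant. By Corollary~\ref{bc} we may work with $(\Spec\Z,\one)$.
We remove the twist as in \S\ref{prelim}, and put $\lambda'=\lambda+\zeta$ and $\mu'=\mu+\zeta$. Then $\langle\alpha,\mu'\rangle=n-1$.
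The derived group is simply connected, so $\alpha$ gives a closed immersion $\mathrm{SL}_2\subset G$.
The group
\[
\cN=\prod_{\beta>0}\ \prod_{0\le i<\langle\beta,\mu'\rangle}U_{\beta+i}\subset\cU
\]
maps isomorphically onto $O_\mu=\cU t^{\mu'}$ \cite[Lemma~2.2]{NP}.
The same description shows that $O_\lambda$ lies in the semi-infinite orbit through $t^{\lambda'}$.

\emph{Step 1: a chart.} Let $L^{--}G$ be the kernel of evaluation at $t^{-1}=0$ on $R\mapsto G(R[t^{-1}])$.
The maps $L^+G\times L^{--}G\to LG$ and $L^{--}G\to\Gr$ are open immersions \cite[\S2]{Fa}.
Put $\cK=\Spec\Z[a,b,c]/(bc+a^{n+1})$. The matrix
\[
g=\begin{pmatrix}1+at^{-1}+\dots+a^nt^{-n}&bt^{-1}\\ct^{-n}&1-at^{-1}\end{pmatrix}
\]
has determinant one, and defines a closed immersion $\cK\to L^{--}G$.
So multiplication $\cN\times\cK\to LG$ is an immersion. It lands in the subgroup $t^{\mu'}L^{--}G\,t^{-\mu'}$, which contains both $\cN$ and $g$.
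Therefore the map
\[
\psi\colon\cN\times\cK\to\Gr,\qquad(u,g)\mapsto ug\,t^{\mu'}
\]
is an immersion.

Where $c$ is invertible, put $P=(t^n+at^{n-1}+\dots+a^n)/c$. Then
\[
x_\alpha(-P)g=\begin{pmatrix}0&-t^n/c\\ct^{-n}&1-at^{-1}\end{pmatrix},\qquad\text{so}\qquad
g\,t^{\mu'}=x_\alpha(P)\,t^{\lambda'}\begin{pmatrix}0&-1/c\\c&t-a\end{pmatrix}.
\]
Thus $\psi(u,g)$ lies in $O_\lambda$, and $\chi_{O_\lambda}(\psi(u,g))=\chi(u)+a^n/c$.
At a field-valued point with $c=0$, we have $a=0$ and $g=x_\alpha(bt^{-1})$. Then $\psi(u,g)$ lies in the semi-infinite orbit through $t^{\mu'}$, and so not in $O_\lambda$.

The scheme $\cN\times\cK$ is integral, of relative dimension $d_\mu+2=d_\lambda$.
Hence $\psi$ is an open immersion into the reduced closure $\overline O_\lambda$. In this chart we have $O_\mu=\cN\times\{0\}$ and $\psi^{-1}(O_\lambda)=\{c\ne0\}$.

\emph{Step 2: the costalk.} Write $\cN=\cN_0\times\A^1$, with last coordinate $z=\chi(u)$. Let
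\[
Z=\{(z,a,c):zc+a^n=0\},
\]
embedded as a closed subscheme of $\A^1\times\cK$ by $b=za$.
Let $j\colon Z^\circ\to Z$ be the locus $c\ne0$, and let $i\colon\A^1\to Z$ be its complement $a=c=0$.
By Step 1, the hyperplane $H_{O_\lambda}$ meets the chart in $\cN_0\times Z^\circ$.
So the $!$-restriction of $\Delta_{O_\lambda}$ to $O_\mu$ is the pullback along $z$ of
\[
i^!j_!\one\cong i^*j_*\one[-1].
\]
The projection $z\colon Z\to\A^1$ is an $\A^1$-homotopy equivalence over $\A^1$, by the homotopy $(z,sa,s^nc)$.
Hence $z_*j_!\one=0$, and therefore $i^*j_*\one\cong(zj)_*\one$.

We have $Z^\circ=\A^1\times\Gm$, with coordinates $(a,c)$. Over $z\ne0$ the map $zj$ is a projection with fiber $\Gm$, so $(zj)_*\one$ commutes with restriction to $z=1$.
The fiber over $z=1$ is embedded in $Z^\circ$ by $a\mapsto(a,-a^n)$.
By Lemma~\ref{orbit}, the costalk of $\Delta_{O_\lambda}$ at $O_\mu$ is thus
\[
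\fib\bigl(\Gamma(\Gm,\one)\xrightarrow{(a\mapsto a^n)^*}\Gamma(\Gm,\one)\bigr)[-1]\cong\fib(n_\epsilon)(-1)[-2].
\]
Here we used $\Gamma(\Gm,\one)=\one\oplus\one(-1)[-1]$.

With the normalization \eqref{norm}, we get $\iota_\mu^!\Delta_\lambda\cong\fib(n_\epsilon)(e_\lambda-e_\mu-1)$.
After tensoring with $\HZ$ and reducing, this is nonzero, and by \eqref{stalks} it lies in graded degree $0$. Hence $e_\lambda-e_\mu=1$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $\lambda=2\hat\rho$ be the sum of the positive coroots, let $\alpha$ be a simple root, and put $\mu=\lambda-\alpha^\vee$. Then $\langle\alpha,\lambda\rangle=2$.

The kernel of $\sT(\mu)\to\sS(\mu)$ has a good filtration, so every map $\sT(\lambda)\to\sS(\mu)$ lifts to $\sT(\mu)$.
Lifting a basis gives a map $g\colon\sT(\lambda)\to\sT(\mu)^{\oplus m}$ which induces an isomorphism on $\Hom(-,\sS(\mu))$.
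Let $A=\Hom(\sW(\mu),g)$. This is a map of finite free abelian groups, independent of $E$.

Suppose that $E$ has the Casselman--Shalika property, and let $F$ be the fiber of the image of $g$ in $\Ex_E(\Gr)$.
By Definition~\ref{CS}(1), the stalk of $F$ is $E$ at $\lambda$, zero at $\mu$, and zero at all $\nu\not\le\lambda$.
The costalk at $\mu$ only involves the orbits $O_\nu$ with $\nu\ge\mu$, and no $\nu$ lies strictly between $\mu$ and $\lambda$. Hence $\iota_\mu^!F\cong\iota_\mu^!\Delta_\lambda$.
Definition~\ref{CS}(1) and Proposition~\ref{rankone} now give
\[
\fib(A\otimes E)\cong\fib(1+\mo\colon E\to E).
\]
This holds in particular for $(\Spec\Z,\HZ)$, where it shows that $A$ has Smith normal form $\operatorname{diag}(1,\dots,1,2)$.
For general $E$ it therefore reads $E/2\cong E/(1+\mo)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
In both cases the condition is sufficient by Theorem~\ref{C}(1), since $\langle u^2\rangle=1$ for every unit $u$ of a field. For necessity we use Theorem~\ref{C}(2).

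In case (1) we have $E/2=0$, so $1+\mo$ is a unit. Since $(1+\mo)(1-\mo)=0$, we get $\mo=1$.

In case (2), apply $\Hom(\one,-)$ to the isomorphism $\one/2\cong\one/(1+\mo)$.
By Morel's theorems, this gives an isomorphism from $\GW(k)/2$ to the Witt ring $\GW(k)/(1+\mo)$.
So $2=0$ in the Witt ring. Hence the form $\langle1,1\rangle$ is isotropic, and $-1$ is a square in $k$.
\end{proof}

\end{document}
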